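\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\E}{\mathbb{E}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Four-Thirds on Every Level of the Cut Hierarchy\\ for Half-Integral Metric TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The subtour LP for metric TSP is conjectured to have integrality gap $4/3$, and half-integral points are conjectured to be its worst case. The minimum cuts of a half-integral point $x$ decompose it into cycle pieces and degree pieces. Jin, Klein, and Williamson proved the bound $4/3$ when there are no degree pieces. For every half-integral $x$, we construct a random tour whose expected multiplicity is exactly $\frac43x$ on each edge outside the degree pieces, and exactly $\frac43x$ in total on each degree piece. As a consequence, the four-thirds conjecture holds for all half-integral instances whose LP value equals the cost of a minimum $1$-tree. For half-integral degree cut instances with arbitrary costs, we give a deterministic $7/5$-approximation, improving on $1.4671$. The full conjecture remains open, also for half-integral points.
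\end{abstract}

\section{Introduction}

The algorithm of Christofides and Serdyukov \cite{chr76,ser78} finds a tour of cost at most $3/2$ times the value of the subtour LP \cite{wol80}. The worst known instances have ratio tending to $4/3$, and the four-thirds conjecture says that this is the true integrality gap. Karlin, Klein, and Oveis Gharan proved an upper bound $3/2-\varepsilon$ by analyzing the max-entropy algorithm \cite{kko21,kko22}. Their saving $10^{-36}$ was raised to $2.18\cdot10^{-34}$ by Gurvits, Klein, and Leake \cite{gkl24}, and to $2.78\cdot10^{-18}$ by Song \cite{song26}. That algorithm cannot settle the conjecture, since its ratio is at least $11/8$ \cite{jkw24}.

Schalekamp, Williamson, and van Zuylen conjectured that the gap is already attained on half-integral points \cite{swz14}. For these points the bounds are $1.49993$ \cite{kko20}, $1.49842$ \cite{gupta22}, and $1.49776$ \cite{kt25}. The value $4/3$ is known for several subclasses: triangle points \cite{bc11}, graph metrics \cite{ms16}, cycle cut instances \cite{jkw23}, and points that decompose into closed trails of length at most four \cite{bha26}.

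The minimum cuts of a half-integral point form a hierarchy. Each level of it is either a doubled cycle, which we call a \emph{cycle piece}, or a graph with no nontrivial minimum cut, which we call a \emph{degree piece}. Jin, Klein, and Williamson \cite{jkw23} treat hierarchies made only of cycle pieces. Two things are missing from a full proof along these lines. One must handle degree pieces, and one must combine the two kinds of pieces through arbitrarily many levels without loss. Even for a \emph{degree cut instance}, which consists of one degree piece, the best published ratio is $1.4671$ \cite{kt25}.

\subsection{Our results}

Our first result passes through every half-integral hierarchy at ratio exactly $4/3$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:onetree}]
\label{thm:main_informal}
Let $x$ be any half-integral point of the subtour LP. There is a random tour that uses each edge $e$ outside the degree pieces $\frac43x_e$ times in expectation. Its expected number of edges in each degree piece is $4/3$ times the $x$-value of that piece.

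In particular, $x$ can be rounded in polynomial time at ratio $4/3$ whenever the costs are constant inside each degree piece. This condition holds whenever $x$ costs as much as a minimum $1$-tree.
\end{theorem}

Different degree pieces may have different costs, and all other costs are unrestricted. The theorem therefore contains the result of \cite{jkw23}, with a much shorter proof. The $1$-tree condition says that the tree half of Wolsey's analysis is tight. The constant $4/3$ is best possible under this condition. Indeed, the classical lower-bound instance, the graph metric of two triangles joined by three long paths, has a half-integral optimum of cost $n$, and every $1$-tree costs at least $n$.

Our second result allows arbitrary costs on a degree piece.

\begin{theorem}[Informal version of Theorem~\ref{thm:degree}]
\label{thm:degree_informal}
Every half-integral degree cut point can be rounded in deterministic polynomial time at ratio $7/5$.
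\end{theorem}

\begin{table}[ht]
\centering
\caption{Rounding guarantees for half-integral points. The two earlier bounds in part (b) are stated for even $n$.}
\smallskip
{\bf (a) Classes with ratio $4/3$.}\par\smallskip
\begin{tabular}{lll}
\toprule
Reference & Points & Costs\\
\midrule
\cite{bc11} & triangle points & arbitrary\\
\cite{ms16} & all & graph metrics\\
\cite{jkw23} & no degree pieces & arbitrary\\
\cite{bha26} & short trail decompositions & arbitrary\\
Theorem~\ref{thm:main_informal} & all & constant inside each degree piece\\
\bottomrule
\end{tabular}
\par\medskip
{\bf (b) Degree cut instances with arbitrary costs.}\par\smallskip
\begin{tabular}{lll}
\toprule
Authors & Reference & Ratio\\
\midrule
Haddadan and Newman & \cite{hn19} & $31/21\approx1.4762$\\
Klein and Taziki & \cite{kt25} & $1.4671$\\
This work & Theorem~\ref{thm:degree_informal} & $7/5$\\
\bottomrule
\end{tabular}
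\end{table}

{\bf What is not proved.}
We do not prove the four-thirds conjecture for all half-integral instances, and we do not improve the bound of \cite{song26} for general LP solutions. Remark~\ref{rem:open} gives a statement about a single degree piece that would complete the half-integral case.

{\bf Organization.}
Section~\ref{sec:overview} describes the ideas and their origins. Section~\ref{sec:prelim} fixes notation and states the known results that we use. Section~\ref{sec:main} proves the $4/3$ bound, and Section~\ref{sec:degree} proves the $7/5$ bound.

\section{Technique overview}
\label{sec:overview}

\subsection{The JKW23 framework}

Let $G$ be the $4$-regular multigraph with $2x_e$ copies of each edge $e$. Every set in the hierarchy has four boundary edges. Jin, Klein, and Williamson \cite{jkw23} build the tour from the top of the hierarchy downward. They keep the parities of the four boundary edges within a family of distributions that is preserved by every cycle piece. To include degree pieces in this way, one would have to produce suitable parity distributions at all nodes of an arbitrary $4$-regular graph at once.

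\subsection{Removable pairs}

In a $2$-edge-connected graph there is a random even subgraph $C$ that contains each edge with probability $2/3$. It contains exactly two edges of every $3$-edge cut. Thus two edges in a common $3$-edge cut are never both missing from $C$. This observation underlies the removable pairings of M\"omke and Svensson \cite{ms16}, who find such pairs by depth-first search in an unweighted graph.

We use it in the following form. One connection in a spanning tree can be supplied in two ways. We may use one edge, doubled when it is missing from $C$. We may also use two alternative edges that lie in a common $3$-edge cut, each taken only when it belongs to $C$. Both options use $4/3$ edges in expectation. We call such a set of one or two edges a \emph{bundle}.

\subsection{Summary of our approach}

{\bf Step 1: Choose the parities last.}
We first select a $2$-edge-connected subgraph of $G$ and partition it into bundles, with exactly $k-1$ bundles in each piece that has $k$ children. A single even subgraph then fixes the parities on all levels. No distribution has to be passed down the hierarchy.

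{\bf Step 2: Pass down one combinatorial condition.}
From the bottom upward, each set divides its four boundary edges into two pairs. From the top downward, we guarantee that at least one edge of each pair is selected. A set with three selected edges satisfies this condition for any pairing, and its boundary is also a $3$-edge cut. In a cycle piece it is therefore enough to alternate between one and two edges.

{\bf Step 3: Order each degree piece.}
The pairs of the children split a degree piece into trails. Orienting the trails gives every child one outgoing edge in each of its pairs. Since nontrivial cuts have at least six edges, the children can be ordered so that each has one out-neighbor before it and one after it. This is a directed $s$--$t$ numbering in the sense of Cheriyan and Reif \cite{cr94}; related orders are studied in \cite{bbhk21}. One backward scan of the order produces the bundles.

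{\bf Step 4: Handle arbitrary costs on one degree piece.}
The vector $x/3$ pays for parity correction on all nontrivial cuts, a fact also used in \cite{hn19,kko20}. It falls short by $1/3$ at each vertex. We let every vertex choose its own edge to an earlier vertex, and we make these choices part of the join problem. This freedom supplies the missing $1/3$ without adding edges. Gupta, Sohrabi, and Tun\c{c}el also optimize parity and local reconnection together, for graph metrics \cite{gst26}. We then delete some doubled edges and reconnect by Kruskal's algorithm, as is done for path TSP \cite{svz19,li26}. The excess over $4/3$ is bounded by a quantity that also makes the minimum spanning tree cheap. Comparing with Christofides' algorithm gives $7/5$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Let $|V|=n\geq3$. A vector $x\geq0$ on the edges of the complete graph on $V$ is feasible for the subtour LP if
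\[
x(\delta(v))=2\quad(v\in V),\qquad
x(\delta(S))\geq2\quad(\varnothing\ne S\subsetneq V).
\]
Throughout, $x$ is feasible and has entries in $\{0,\frac12,1\}$. Let $G=(V,E)$ have $2x_e$ parallel copies of each edge $e$. Then $G$ is $4$-regular and $4$-edge-connected, and all its cuts are even. From now on, an edge means an edge of $G$. Costs $c$ are nonnegative, and $c(x)=c(E)/2$. The target $\frac43x$ corresponds to multiplicity $2/3$ on each edge of $G$.

A \emph{tour} is a connected spanning multigraph on the edges of $G$ in which all degrees are even. We write $F_e$ for the multiplicity of $e$ in $F$. For metric costs, a tour can be shortcut to a Hamiltonian cycle of no greater cost.

A cut is \emph{nontrivial} if both sides have at least two vertices. We call $x$ a \emph{degree cut point} if $n\geq5$ and every nontrivial cut of $G$ has at least six edges. Equivalently, $x(\delta(S))>2$ on all nontrivial cuts.

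\subsection{The hierarchy of minimum cuts}

Fix any root $r\in V$. A set $S\subseteq V\setminus\{r\}$ is \emph{tight} if $|\delta(S)|=4$. Two subsets of $V\setminus\{r\}$ \emph{cross} if they intersect and neither contains the other. A tight set is \emph{critical} if no tight set crosses it. The critical sets form a laminar family that contains $V\setminus\{r\}$ and its singletons. This family can be computed in polynomial time by listing the minimum cuts.

Let $S$ be critical with $|S|\geq2$. Its \emph{children} are the maximal critical sets properly contained in $S$. The \emph{piece} $G_S$ is obtained from $G$ by contracting each child to a node, contracting $V\setminus S$ to a node $\rho$, and deleting loops. It is $4$-regular and $4$-edge-connected.

The edges between different children are the \emph{inner edges} of the piece, denoted $E_S$. If there are $k$ children, then $|E_S|=2k-2$. The sets $E_S$ and $\delta(r)$ partition $E$.

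The following dichotomy is a standard consequence of the cactus representation of minimum cuts.

\begin{lemma}[Two kinds of pieces \cite{dkl76,kko20,gupta22}]
\label{lem:pieces}
Either $G_S$ is a cycle on at least three nodes with every edge doubled, or $G_S$ has at least five nodes and all its nontrivial cuts have at least six edges.
\end{lemma}

These are the \emph{cycle pieces} and the \emph{degree pieces}. A degree piece is a simple graph, since the ends of two parallel edges would define a nontrivial cut with at most four edges. For the same reason, $G$ is simple when $x$ is a degree cut point.

\subsection{Joins}

For a vertex set $T$ of even size, a \emph{$T$-join} is an edge set whose set of odd-degree vertices is $T$. An $\varnothing$-join is an \emph{even subgraph}.

\begin{lemma}[The join polytope \cite{ej73}; see {\cite[Chapter~29]{sch03}}]
\label{lem:join}
In any multigraph, a vector $p$ with entries in $[0,1]$ is a convex combination of $T$-joins if and only if
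\begin{equation}
\label{eq:join}
\sum_{e\in D}(1-p_e)+\sum_{e\in\delta(S)\setminus D}p_e\geq1
\end{equation}
for all vertex sets $S$ and all $D\subseteq\delta(S)$ such that $|D|+|S\cap T|$ is odd.
\end{lemma}

Each edge of $\delta(S)$ contributes at least $\min\{p_e,1-p_e\}$ to the left side of Eq.~\eqref{eq:join}. For rational $p$, a convex combination with polynomially many terms can be computed in deterministic polynomial time \cite{gls88}.

\begin{lemma}[Wolsey's bound \cite{wol80}]
\label{lem:wolsey}
Christofides' algorithm finds a tour of cost at most $\operatorname{MST}(G)+c(x)/2$, where $\operatorname{MST}(G)$ is the minimum cost of a spanning tree of $G$.
\end{lemma}

\section{Proof of the four-thirds bound}
\label{sec:main}

Section~\ref{sec:main_proof} derives the theorem from the existence of a suitable subgraph. Sections~\ref{sec:order} and~\ref{sec:pairs} prepare the orders and pairings. Section~\ref{sec:local} treats a single piece, and Section~\ref{sec:assemble} puts the pieces together.

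\subsection{Proof of the main theorem}
\label{sec:main_proof}

\begin{theorem}[Formal version of Theorem~\ref{thm:main_informal}]
\label{thm:main}
For every half-integral feasible $x$ and every root $r$, there is a random tour $F$ such that
\begin{enumerate}[label=(\alph*)]
\item $\E[F_e]=2/3$ for every edge $e$ that is not an inner edge of a degree piece;
\item $\sum_{e\in E_S}\E[F_e]=\frac23|E_S|$ for every degree piece $G_S$.
\end{enumerate}
Given costs $c\geq0$, let $\hat c_e:=\max_{f\in E_S}c_f$ if $e$ is an inner edge of a degree piece $G_S$, and let $\hat c_e:=c_e$ otherwise. A tour with $c(F)\leq\frac43\hat c(x)$ can be found in deterministic polynomial time.
\end{theorem}

The proof uses the following structure.

\begin{definition}[Bundled subgraph]
\label{def:bundled}
A \emph{bundled subgraph} is a $2$-edge-connected spanning subgraph $H$ of $G$, together with a partition of its edges into bundles of size one or two, such that
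\begin{enumerate}[label=(\roman*)]
\item every edge set that meets all bundles connects $V$;
\item every bundle of size two is contained in a cut of $H$ with exactly three edges.
\end{enumerate}
The \emph{share} of an edge is $1/|B|$ if it belongs to the bundle $B$, and zero if it is not in $H$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a bundled subgraph. The constant vector $2/3$ on $H$ satisfies Eq.~\eqref{eq:join} for $T=\varnothing$. Indeed, if $|D|\geq3$, the edges of $D$ contribute at least one. If $|D|=1$, the cut has a second edge, and the total is at least $1/3+2/3$.

Hence there is a random even subgraph $C$ of $H$ with all marginals $2/3$. It meets a $3$-edge cut of $H$ in zero or two edges, and in two edges on average. So it always meets such a cut in two edges. By (ii), $C$ meets every bundle of size two.

Let $F$ consist of $C$ and two copies of each edge outside $C$ that forms a bundle by itself. All degrees of $F$ are even. Since $F$ meets every bundle, it is a tour by (i). An edge in a bundle of size two has expected multiplicity $2/3$. An edge in a bundle of size one has expected multiplicity $2/3+2\cdot1/3=4/3$. Thus, given $H$, the expectation of $F_e$ is $4/3$ times the share of $e$.

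Lemma~\ref{lem:assemble} provides a random bundled subgraph in which every edge covered by (a) has expected share $1/2$. The shares in each degree piece sum to $|E_S|/2$. This proves (a) and (b).

The same lemma computes one bundled subgraph whose shares have total cost at most $\hat c(E)/2=\hat c(x)$. Compute the convex combination for $C$, and return the cheapest of the resulting tours.
\end{proof}

A \emph{$1$-tree} with root $r$ consists of a spanning tree on $V\setminus\{r\}$ and two distinct edges at $r$, all taken from the complete graph.

\begin{corollary}[Instances that attain the $1$-tree bound]
\label{cor:onetree}
Let $c$ be a metric and let $x$ be half-integral and feasible. Suppose that $c(x)$ equals the minimum cost of a $1$-tree with some root $r$. Then a Hamiltonian cycle of cost at most $\frac43c(x)$ can be found in deterministic polynomial time.
\end{corollary}

\begin{proof}
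Use the hierarchy with root $r$. It suffices to show that $\hat c=c$.

The restriction of $x$ to $V\setminus\{r\}$ lies in the spanning-tree polytope. Its restriction to $\delta(r)$ costs at least as much as the two cheapest edges at $r$. By the hypothesis, the first restriction is therefore a convex combination of minimum spanning trees of $V\setminus\{r\}$.

Suppose that $e$ and $f$ are inner edges of a degree piece $G_S$ with $c_e<c_f$. Consider the graph on $V\setminus\{r\}$ formed by all pairs of cost at most $c_e$, and let $Y$ be its component that contains $e$. Every minimum spanning tree has $|Y|-1$ edges inside $Y$, and none of them costs more than $c_e$. The degree equations now give $x(\delta(Y))=2$, so $Y$ is tight and crosses no critical set.

Since $Y$ meets two children of $S$, it either contains $S$ or is a union of at least two, but not all, children of $S$. The second case would give a nontrivial cut of size four in $G_S$. Hence $Y\supseteq S$, and $f$ has both ends in $Y$. Then $f$ lies in no minimum spanning tree, which contradicts $x_f>0$.
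\end{proof}

\subsection{Ordering a degree piece}
\label{sec:order}

The next lemma is a case of the directed $s$--$t$ numbering theorem \cite{cr94}. We include a proof.

\begin{lemma}[Two-sided order]
\label{lem:order}
Let $K$ be a simple $4$-regular graph whose nontrivial cuts have at least six edges. Orient $K$ so that all in-degrees and out-degrees are two. Split a node $\rho$ into $\rho^-$ and $\rho^+$, giving one of its two entering arcs to each. Then one can compute a linear order with $\rho^-$ first and $\rho^+$ last in which every other node has one earlier and one later out-neighbor.
\end{lemma}

\begin{proof}
The arcs leaving $\rho$ play no role. Let $W$ be the set of nodes of $K$ other than $\rho$. We claim that
\begin{equation}
\label{eq:two}
\text{every nonempty $X\subseteq W$ has at least two out-neighbors outside $X$.}
\end{equation}
For $|X|=1$ this holds because $K$ is simple. For $X=W$ the out-neighbors are $\rho^-$ and $\rho^+$. Otherwise the cut is nontrivial, and half of its edges leave $X$. These are at least three arcs, and no node receives more than two.

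We build the order from the left. Let $R\subseteq W$ be the set of unplaced nodes, and let $L$ be the set of placed nodes, initially $\{\rho^-\}$. Call a directed path to $\rho^+$ inside $R\cup\{\rho^+\}$ an \emph{exit path}. We maintain that every node of $R$ has an exit path. This holds at the start, since the set of nodes without one could have only $\rho^-$ as an outside out-neighbor, contrary to Eq.~\eqref{eq:two}.

Call $v\in R$ \emph{eligible} if it has an arc into $L$. While $R\ne\varnothing$, Eq.~\eqref{eq:two} applied to $R$ gives an eligible node. Let $X_v$ be the set of nodes in $R\setminus\{v\}$ all of whose exit paths pass through $v$. Choose an eligible $v$ that minimizes $|X_v|$.

Suppose that $X_v\ne\varnothing$. Its outside out-neighbors lie in $L\cup\{v\}$, so it contains an eligible node $u$ by Eq.~\eqref{eq:two}. An exit path of $u$ passes through $v$, and its final part is an exit path of $v$ that avoids $u$. Thus $v\notin X_u$. Moreover, every exit path through $u$ continues through $v$. Hence $X_u\subseteq X_v\setminus\{u\}$, contradicting the choice of $v$.

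So $X_v=\varnothing$, and placing $v$ next preserves the invariant. Its arc into $L$ goes to an earlier node. The first arc of its exit path goes to a later node.
\end{proof}

\subsection{Pairing the boundary edges}
\label{sec:pairs}

For each critical set $S$, we divide the four edges of $\delta(S)$ into two \emph{pairs}. The definition proceeds from the bottom of the hierarchy upward.

\begin{definition}[Pairs of a critical set]
\label{def:pairs}
If $S$ is a singleton, choose the pairs arbitrarily. If $G_S$ is a cycle piece, the pairs are its two doubled edges at $\rho$.

Suppose that $G_S$ is a degree piece. Start at $\rho$ along an edge. On reaching a child, leave it by the other edge of the same pair of that child, and continue until the walk returns to $\rho$. This rule defines two trails that start and end at $\rho$. The end edges of each trail form one pair of $S$.
\end{definition}

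In a degree piece, the same rule partitions all remaining edges into closed trails that avoid $\rho$. A subset of $\delta(S)$ is \emph{admissible} for $S$ if it meets both pairs of $S$. Any three edges of $\delta(S)$ form an admissible set.

\subsection{Selecting edges in one piece}
\label{sec:local}

Let $S$ have $k$ children, and suppose that an admissible set $A\subseteq\delta(S)$ has already been selected. We add inner edges to it, and write $H_S$ for the spanning subgraph of $G_S$ formed by $A$ and these edges.

\begin{definition}[Valid extension]
\label{def:valid}
The extension is \emph{valid} if the following hold.
\begin{enumerate}[label=(V\arabic*)]
\item The edges of $H_S$ at each child are admissible for that child.
\item The selected inner edges are partitioned into $k-1$ bundles of size one or two. Any choice of one edge from each bundle is a spanning tree on the children.
\item For each bundle of size two, some child is incident to both of its edges and has degree three in $H_S$.
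\item The graph $H_S$ is $2$-edge-connected, and it stays connected when any one child is deleted.
\end{enumerate}
\end{definition}

In a cycle piece, only the number of selected edges in each doubled edge matters.

\begin{lemma}[Cycle pieces]
\label{lem:cycle}
Let $G_S$ be a cycle piece with doubled edges $P_0,\ldots,P_k$ in cyclic order, where $P_0$ and $P_k$ are incident to $\rho$. For every admissible $A$, there are $n_1,\ldots,n_{k-1}\in\{1,2\}$ such that selecting any $n_i$ edges of $P_i$ as a bundle, for each $1\leq i\leq k-1$, is a valid extension.
\end{lemma}

\begin{proof}
Put $n_0:=|A\cap P_0|$ and $n_k:=|A\cap P_k|$. Both lie in $\{1,2\}$ because $A$ is admissible. Define
\[
n_i:=3-n_{i-1}\quad(1\leq i\leq k-2),\qquad
n_{k-1}:=\begin{cases}1&\text{if }n_{k-2}=n_k=2,\\2&\text{otherwise.}\end{cases}
\]
The sequence $n_0,\ldots,n_k$ has no two consecutive ones. Every child thus has at least three selected edges, which gives (V1). Each of $n_1,\ldots,n_{k-1}$ that equals two has a neighbor equal to one, which gives (V3). The bundles join consecutive children along a path, so (V2) holds. Finally, $H_S$ contains a cycle through all nodes of $G_S$, so (V4) holds.
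\end{proof}

In a degree piece we orient the trails of Definition~\ref{def:pairs} and use the two-sided order.

\begin{lemma}[Degree pieces]
\label{lem:degreepiece}
If $G_S$ is a degree piece, then every admissible $A$ has a valid extension, which can be found in polynomial time.
\end{lemma}

\begin{proof}
{\bf Orientation and order.}
Choose $e^-,e^+\in A$ from different pairs of $S$. They are end edges of different trails. Orient these two trails so that $e^-$ and $e^+$ enter $\rho$, and orient each remaining closed trail in either direction. Every node now has in-degree two and out-degree two. Each child has exactly one outgoing arc in each of its pairs.

Apply Lemma~\ref{lem:order}, with $e^-$ entering $\rho^-$ and $e^+$ entering $\rho^+$. For a child $v$, let $b_v$ be its outgoing arc to an earlier node, and let $f_v$ be its outgoing arc to a later node. The set $\{b_v,f_v\}$ is admissible for $v$. The first child has $b_v=e^-$. For every other child, $b_v$ is an inner edge. Each $f_v$ is either an inner edge or $e^+$.

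{\bf Selection.}
Select all arcs $f_v$. Then scan the children from the last to the second, deciding at $v$ whether to select $b_v$.

When we reach $v$, the status of both arcs entering $v$ is known. An arc from an earlier child $u$ is $f_u$, so it is selected. An arc from a later child $w$ is $b_w$, so it has been decided. An arc from $\rho$ is selected exactly when it lies in $A$.

Let $I_v$ be the set of arcs that enter $v$ from earlier children. Define the bundle $B_v$ by the following table.
\begin{center}
\begin{tabular}{lccc}
\toprule
Case & Select $b_v$? & $B_v$ & Degree of $v$ in $H_S$\\
\midrule
$|I_v|=0$ & yes & $\{b_v\}$ & $2$, $3$, or $4$\\
$|I_v|=1$, other entering arc not selected & yes & $I_v\cup\{b_v\}$ & $3$\\
$|I_v|=1$, other entering arc selected & no & $I_v$ & $3$\\
$|I_v|=2$ & no & $I_v$ & $3$\\
\bottomrule
\end{tabular}
\end{center}
In every case, $B_v$ is the set of all selected edges between $v$ and earlier children.

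{\bf Verification.}
The first child, and every child in the first row, has both $b_v$ and $f_v$ selected. All other children have degree three. This proves (V1). The $k-1$ bundles partition the selected inner edges. Choosing one edge from each joins every child but the first to an earlier child, which proves (V2). Bundles of size two occur only in the second and fourth rows, which proves (V3).

Every child has a selected edge to an earlier node and a different selected edge to a later node. Let $Y$ be a nonempty set of children. The backward edge of its earliest member and the forward edge of its latest member are distinct edges leaving $Y$. So $H_S$ is $2$-edge-connected. If a child $v$ is deleted, the children before $v$ still reach $\rho$ by going backward, and those after $v$ reach $\rho$ by going forward. This proves (V4).
\end{proof}

\subsection{Assembling the pieces}
\label{sec:assemble}

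\begin{lemma}[A bundled subgraph with the right shares]
\label{lem:assemble}
There is a random bundled subgraph in which the shares of the inner edges of each degree piece $G_S$ sum to $|E_S|/2$, and every other edge has expected share $1/2$. A bundled subgraph whose shares have total cost at most $\hat c(E)/2$ can be computed in deterministic polynomial time.
\end{lemma}

\begin{proof}
Select one uniformly random edge from each pair of $V\setminus\{r\}$, and make each of these two edges a bundle. Then go down the hierarchy, applying Lemma~\ref{lem:cycle} or Lemma~\ref{lem:degreepiece} to each piece. Condition (V1) supplies the admissible set for the next level. Whenever a cycle piece calls for one edge of $P_i$, choose it uniformly at random. Let $H$ be the subgraph of all selected edges.

{\bf The bundles.}
By (V2) and induction from the bottom, an edge set that meets all bundles induces a connected graph on every critical set. It also contains an edge at $r$, so it connects $V$. By (V3), each bundle of size two lies in the boundary of a critical set that has exactly three edges of $H$. Thus (i) and (ii) of Definition~\ref{def:bundled} hold.

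{\bf Two-edge-connectivity.}
We have just seen that $H[S]$ is connected for every critical $S$. We claim that $H[V\setminus S]$ is also connected. This is clear for $S=V\setminus\{r\}$. Suppose that it holds for $S$, and let $S'$ be a child of $S$. The set $V\setminus S'$ is the union of $V\setminus S$ and the other children. Each of these induces a connected subgraph, and (V4) connects them to one another. The claim follows by induction.

Now let $\varnothing\ne Y\subseteq V\setminus\{r\}$. If $Y$ crosses a critical set $S$, then it splits both $S$ and $V\setminus S$. So $\delta(Y)$ contains an edge of $H[S]$ and an edge of $H[V\setminus S]$. If $Y$ crosses no critical set, let $S$ be the smallest non-singleton critical set containing it. Then $Y$ is a union of children of $S$, and (V4) gives two edges of $H$ in $\delta(Y)$.

{\bf The shares.}
A degree piece with $k$ children has $k-1=|E_S|/2$ bundles, and the shares in each bundle sum to one. The remaining edges are partitioned into two-element sets: the pairs of $V\setminus\{r\}$ and the inner doubled edges of cycle pieces. Each such set is either a bundle itself or contains one uniformly chosen bundle of size one. In both cases its edges have expected share $1/2$.

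For the deterministic statement, replace each random choice by the cheaper edge. The shares in a two-element set $P$ then cost at most $c(P)/2$, and the shares in a degree piece cost at most $\hat c(E_S)/2$.
\end{proof}

\begin{remark}
\label{rem:open}
Suppose that, for every degree piece and every admissible set, there were a random valid extension giving each inner edge expected share $1/2$. The proof above would then establish the four-thirds conjecture for all half-integral points. We do not know whether such extensions always exist.
\end{remark}

\section{Proof of the seven-fifths bound}
\label{sec:degree}

Throughout this section $x$ is a degree cut point and $r$ is any vertex. Section~\ref{sec:degree_proof} derives the theorem from two estimates. Section~\ref{sec:flex} constructs the tours, and Section~\ref{sec:cost} bounds their cost.

\subsection{Proof of the theorem}
\label{sec:degree_proof}

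For $t\geq0$, let $E_t:=\{e\in E:c_e>t\}$. Call the components of $(V,E\setminus E_t)$ the \emph{$t$-clusters}. Let $b(t)$ be the number of $t$-clusters that have at least two vertices and do not contain $r$. Put
\[
\beta:=\int_0^\infty b(t)\,dt.
\]

\begin{theorem}[Formal version of Theorem~\ref{thm:degree_informal}]
\label{thm:degree}
For every half-integral degree cut point $x$ and all costs $c\geq0$, a tour of cost at most $\frac75c(x)$ can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:two_pass} gives a tour of cost at most $\frac43c(x)+\beta/3$. Lemmas~\ref{lem:wolsey} and~\ref{lem:mst} give a tour of cost at most $\frac32c(x)-\beta/2$. The cheaper one costs at most
\[
\frac35\Big(\frac43c(x)+\frac\beta3\Big)+\frac25\Big(\frac32c(x)-\frac\beta2\Big)=\frac75c(x).\qedhere
\]
\end{proof}

\begin{lemma}[Clusters make the tree cheap]
\label{lem:mst}
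We have $\operatorname{MST}(G)\leq c(x)-\beta/2$.
\end{lemma}

\begin{proof}
Let $N(t)$ be the number of $t$-clusters. Suppose that $N(t)\geq2$. Every cluster has at least four boundary edges, and all of them lie in $E_t$. Each cluster counted by $b(t)$ has at least six, with the possible exception of $V\setminus\{r\}$. Hence
\[
2|E_t|\geq4N(t)+2b(t)-2,
\qquad\text{so}\qquad
N(t)-1\leq\frac{|E_t|}2-\frac{b(t)}2.
\]
The last inequality also holds when $N(t)=1$, since then $b(t)=0$. By Kruskal's algorithm, $\operatorname{MST}(G)=\int_0^\infty(N(t)-1)\,dt$. Integrating and using $\int_0^\infty|E_t|\,dt=c(E)=2c(x)$ proves the lemma.
\end{proof}

\subsection{Choosing the tree and the join together}
\label{sec:flex}

Fix an Eulerian orientation of $G$. Split $r$ into $r^-$ and $r^+$, giving each copy one entering and one leaving arc, and take the order from Lemma~\ref{lem:order}.

For $v\in V$, let $D_v$ be the set of edges whose later end is $v$, and let $U_v$ be the set of edges whose earlier end is $v$. For the root, $D_r$ consists of the two edges at $r^+$, and $U_r$ consists of the two edges at $r^-$. Each of the families $(D_v)$ and $(U_v)$ partitions $E$. For every $v$, including $r$, the sets $D_v$ and $U_v$ partition $\delta(v)$, and each contains exactly one arc leaving $v$.

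We describe a \emph{forward pass} using the sets $D_v$. The \emph{backward pass} is the same construction for the reversed order, and it uses the sets $U_v$. For $e\in D_v$, define
\[
z_e:=\begin{cases}
1/3&\text{if $e$ enters $v$},\\
1-(|D_v|-1)/3&\text{if $e$ leaves $v$}.
\end{cases}
\]
Since $1\leq|D_v|\leq3$, these numbers are positive, and they sum to one on $D_v$.

\begin{lemma}[Joint rounding]
\label{lem:joint}
There is a random choice of one edge $e_v\in D_v$ for each $v\in V$, together with a random set $J\subseteq E$, such that
\begin{enumerate}[label=(\alph*)]
\item $\Pr[e_v=e]=z_e$ for $e\in D_v$, and $\Pr[e\in J]=1/6$ for $e\in E$;
\item the multigraph $\{e_v:v\in V\}+J$ has even degrees.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $G$ and give every edge the value $p_e=1/6$. For each $v\in V$, add a new vertex $\pi_v$. For each edge $e=uv\in D_v$, add an edge $\pi_vu$ of value $z_e$. Let $T$ be the set of all $2n$ vertices of this graph.

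We verify Eq.~\eqref{eq:join} for a set $S$ and a set $D\subseteq\delta(S)$ with $|D|+|S|$ odd. Put $W:=S\cap V$. By replacing $S$ with its complement, we may assume that $|W|\leq n/2$.

If $|W|\geq2$, the cut contains at least six edges of $G$. Each contributes at least $1/6$.

If $W=\{w\}$, the four edges of $G$ at $w$ contribute at least $2/3$. Let $e=wv$ be the arc of $U_w$ that leaves $w$. It lies in $D_v$ and enters $v$, so $z_e=1/3$. If $\pi_v\notin S$, the edge $\pi_vw$ is in the cut and contributes at least $1/3$. If $\pi_v\in S$, consider the arc $vu\in D_v$ that leaves $v$. We have $u\ne w$ because $G$ is simple. So the edge $\pi_vu$ is in the cut. Its value is $1/3$ or $2/3$, so it too contributes at least $1/3$.

If $W=\varnothing$, then $|D|+|S|=\sum_{\pi_v\in S}(|D\cap\delta(\pi_v)|+1)$. Since this is odd, some $\pi_v\in S$ meets an even number of edges of $D$. The values at $\pi_v$ sum to one. Its edges therefore contribute exactly one if that number is zero, and at least $2-1=1$ otherwise.

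By Lemma~\ref{lem:join}, there is a random $T$-join with marginals $p$. Its degree at $\pi_v$ is odd and has mean one, so it always equals one. Let $e_v$ be the edge of $D_v$ that corresponds to the join edge at $\pi_v$. Let $J$ be the part of the join that lies in $G$. This gives (a). The degree of $u$ in the multigraph in (b) equals its odd degree in the join, plus one for $e_u$. This gives (b).
\end{proof}

We now turn this multigraph into a tour. Call $v$ \emph{detached} if $|D_v|=1$ and $e_v\in J$. Delete both copies of $e_v$ for every detached $v$, and call the result $F^0$. Its degrees are still even. Let $R\subseteq E$ be a cheapest edge set whose addition makes $(V,F^0)$ connected. The tour of the pass is
\[
F:=F^0+2R.
\]
For $e\in D_v$, Lemma~\ref{lem:joint} gives
\begin{equation}
\label{eq:marginals}
\E[F^0_e]=\begin{cases}
1/2&\text{if $e$ enters $v$},\\
5/6&\text{if $e$ leaves $v$ and $|D_v|\leq2$},\\
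1/2&\text{if $e$ leaves $v$ and $|D_v|=3$}.
\end{cases}
\end{equation}
A vertex is detached with probability $1/6$ if $|D_v|=1$, and never otherwise.

\subsection{The cost of the two passes}
\label{sec:cost}

\begin{lemma}[Two-pass bound]
\label{lem:two_pass}
A tour of cost at most $\frac43c(x)+\beta/3$ can be found in deterministic polynomial time.
\end{lemma}

\begin{proof}
Consider the forward pass. Let $\kappa(t)$ be the number of components of $(V,F^0\cup(E\setminus E_t))$ that do not contain $r$. Kruskal's algorithm gives $c(R)=\int_0^\infty\kappa(t)\,dt$. Hence
\begin{equation}
\label{eq:integral}
\E[c(F)]=\int_0^\infty\Big(\sum_{e\in E_t}\E[F^0_e]+2\E[\kappa(t)]\Big)\,dt.
\end{equation}

Fix $t$. Take a component counted by $\kappa(t)$, and let $v$ be its earliest vertex. Then $v$ is detached, since otherwise $e_v$ would join it to an earlier vertex or to $r$. It is also the earliest vertex of its $t$-cluster. Thus $\kappa(t)$ is at most the number of $t$-clusters that avoid $r$ and whose earliest vertex is detached.

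Charge the term $\E[F^0_e]$ to $v$ for each $e\in E_t\cap D_v$. Charge each cluster that avoids $r$ twice the probability that its earliest vertex is detached. These charges cover the integrand of Eq.~\eqref{eq:integral}. Make the corresponding charges in the backward pass. We bound the sum of both passes on each cluster.

{\bf Singleton clusters.}
If $\{v\}$ is a cluster, all four edges at $v$ lie in $E_t$. By Eq.~\eqref{eq:marginals}, its forward charge is at most
\[
\frac56+\frac26,\qquad\frac56+\frac12,\qquad\text{or}\qquad\frac32
\]
when $|D_v|$ is $1$, $2$, or $3$. Each of these equals $1+|D_v|/6$. Its backward charge is likewise at most $1+|U_v|/6$. The total is at most $8/3$, which is $2/3$ for each edge at $v$.

{\bf Larger clusters.}
Let $Y$ be a cluster with $|Y|\geq2$. An edge of $E_t$ with an end $v\in Y$ is charged to $v$ in exactly one of the two passes. The charge is $1/2$ if the edge enters $v$, and at most $5/6$ if it leaves $v$.

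There are $2|Y|$ arcs with tail in $Y$ and $2|Y|$ arcs with head in $Y$. An arc outside $E_t$ has both ends or neither end in $Y$. So $E_t$ has equally many tails and heads in $Y$. The edge charges therefore average at most $\frac12(\frac12+\frac56)=\frac23$ per end. If $r\notin Y$, the cluster is also charged at most $2\cdot\frac16$ in each pass.

{\bf Summation.}
The edges of $E_t$ have $2|E_t|$ ends. The two integrands thus sum to at most $\frac43|E_t|+\frac23b(t)$. After integration, the expected costs of the two passes sum to at most
\[
\frac43c(E)+\frac23\beta=2\Big(\frac43c(x)+\frac\beta3\Big).
\]
Compute the convex combination of Lemma~\ref{lem:joint} for each pass. Build the tour for every term, and return the cheapest.
\end{proof}

\section*{AI disclosure}
This paper was written by an AI system. No proof relies on a computer calculation.

\end{document}
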